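\documentclass[aps,prl,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Cutoff dependence and locality of the Casimir effect
for conductors of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The mode sum for the Casimir energy of the electromagnetic and scalar fields is
examined for cutoffs which are not functions of the frequency alone. For two
planes a necessary and sufficient condition for a finite limit is obtained. For
rigid bodies of arbitrary Lipschitz shape in an enclosure, all bounded local
modifications of a smooth frequency cutoff are shown to give the same force.
Cutoffs on the normal momentum, which Hagen found to change the force between
planes, are then defined in every geometry as averages over point splittings.
If such an average gives a finite energy for planes, it does so for all shapes.
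The limit differs from the standard energy by exactly a multiple of the
proximity force energy, with a coefficient independent of the shapes. The
standard energy results in all geometries if and only if splittings of between
$s$ and $s+1$ cutoff lengths have probability $o(s^{-4})$.
\end{abstract}

\maketitle

Casimir obtained the attraction between two conducting planes in 1948 by
damping the high frequency terms in the sum of zero point energies
\cite{casimir}. The force has since been measured, most often between a sphere
and a plane \cite{expt}. Such geometries are commonly treated by the proximity
force approximation \cite{pfa}, in which the gap is divided into thin columns
and each is assigned the energy it would have between parallel planes. This
approximate energy will be found to play an exact role in a purely theoretical
problem, namely the dependence of the mode sum on the way it is cut off.

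For cutoffs which depend on the frequency alone much is known. All sufficiently
smooth ones give Casimir's value for planes \cite{smooth}. For other shapes,
multiple scattering and heat kernel methods give finite energy differences
between configurations of rigid bodies \cite{heat}. The interaction energy has
also been constructed rigorously as a relative trace, which in the scalar case
has been proved to give the same force as the renormalized stress tensor
\cite{trace}.

These results do not cover the example of Hagen \cite{hagen}. He multiplied the
factor $e^{-\eps\omega}$ by $e^{\lambda\eps n\pi/a}$, where $n\pi/a$ is the
momentum normal to the planes, and found an energy which is divergent and
$\lambda$ dependent. He also showed that Lorentz invariance along the planes
does not exclude such a factor. One is thus led to ask which cutoffs change the
force, and what form the change takes when the conductors are not planes.

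The present work answers the first question for planes with an essentially
arbitrary cutoff. It then treats bodies of any shape, where the cutoff no longer
commutes with the frequency and the modes are unknown. The principal result is
that if an average over normal point splittings multiplies Casimir's value for
planes by a finite factor $1+\eta$, then in every geometry it yields
\begin{equation}
E=E_C+\eta\,E_{PF}+\text{constant},
\label{main}
\end{equation}
where $E_C$ is the standard Casimir energy and $E_{PF}$ is the proximity force
energy. No assumption of small separation or gentle curvature is involved.

Consider first the electromagnetic field between conducting planes at $z=0,a$
\cite{units}. With a cutoff function $\Phi({\bf k},q)$ even in $q$, the energy
per unit area is
\begin{equation}
{\cal E}=\eps^{-3}{\sum_{n\ge0}}'H\!\left(\frac{\eps n\pi}{a}\right),\qquad
H(q)=\int\frac{d^2k}{(2\pi)^2}\sqrt{{\bf k}^2+q^2}\;\Phi({\bf k},q),
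\label{sum}
\end{equation}
the prime indicating half weight for $n=0$. It is assumed only that $H$ is
continuous and $O(q^{-2})$ at infinity, and that its transform
$W(z)=\int H(q)e^{iqz}dq/2\pi$ is integrable. Subtraction of the free space
energy $a\eps^{-4}W(0)$ leaves
\[
\overline{\cal E}=\frac{x^4D(x)}{8a^3},\qquad
D(x)=\frac1x{\sum_{n\ge0}}'H\!\left(\frac{2\pi n}{x}\right)-\frac12W(0),\qquad
x=\frac{2a}{\eps}.
\]
The function $D$ is continuous. Poisson summation gives
$D(x)=\sum_{m\ge1}W(mx)$ whenever this series converges absolutely. It does so
for almost every $x$, because
$\int_X^{2X}\sum_{m\ge1}|W(mx)|\,dx\le2\int_0^\infty|W|$.

If $z^4W(z)\to w$, the series converges for every $x$ and
$x^4D(x)\to\zeta(4)w$. Conversely, suppose that $x^4D(x)$ has a finite limit.
One can then use M\"obius inversion \cite{mobius}. With $\mu$ the M\"obius
function and $N$ the product of the first $j$ primes, one has for almost every
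$x$
\[
\sum_{n|N}\mu(n)D(nx)=\sum_{\gcd(m,N)=1}W(mx).
\]
Letting $j\to\infty$ gives $W(x)=\sum_{n\ge1}\mu(n)D(nx)$. Both sides are
continuous, so this holds for all $x>0$, and $x^4W(x)$ has a limit by dominated
convergence. This establishes the following criterion.

\smallskip\noindent
{\bf I.} {\it The energy $\overline{\cal E}$ has a finite limit as $\eps\to0$
if and only if $z^4W(z)$ has a finite limit $w$ as $z\to\infty$. The limiting
energy is then $\pi^4w/720a^3$, which is Casimir's value precisely when
$w=-1/\pi^2$.}
\smallskip

For a scalar field with Dirichlet conditions the energy is half as large, apart
from a term independent of $a$. To apply the criterion one notes that if $H$ is
smooth on $[0,\infty)$ and decreases rapidly together with its derivatives,
integration by parts gives
\begin{equation}
W(z)=-\frac{H'(0+)}{\pi z^2}+\frac{H'''(0+)}{\pi z^4}+O(z^{-6}).
\label{parts}
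\end{equation}
Hagen's cutoff, with $\lambda<1$, has
$H=(q^2+2|q|+2)e^{-(1-\lambda)|q|}/2\pi$. Hence $H'(0+)=\lambda/\pi$ and
$H'''(0+)=(\lambda^3-1)/\pi$, and the sum over $m$ reproduces his result in the
form
\begin{equation}
\overline{\cal E}=-\frac{\lambda}{12a\eps^2}
-(1-\lambda^3)\frac{\pi^2}{720a^3}+o(1).
\label{hag}
\end{equation}

The cutoffs which will be carried over to other geometries are the products
\begin{equation}
f(\eps\omega)\,g(\eps n\pi/a),\qquad g(q)=\int\cos(qs)\,\rho(ds).
\label{class}
\end{equation}
Here and below $f$ is positive and smooth on $[0,\infty)$, decreases rapidly
together with its derivatives, and has $f(0)=1$. The measure $\rho$ is real and
even, with finite variation and total mass one. It is the distribution of a
point splitting $\eps s$ in the $z$ direction. The case of chief interest is
that of a probability measure, but signed measures are allowed unless otherwise
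stated. One now has $H=Gg$ and $W=W_0*\rho$, where $W_0$ is the transform of
\[
G(q)=\frac1{2\pi}\int_{|q|}^\infty x^2f(x)\,dx .
\]
By (\ref{parts}), $z^4W_0(z)\to-1/\pi^2$, while $\int W_0=G(0)\equiv G_0>0$.

The measure $\rho$ will be said to have the {\it tail} $(\alpha,\gamma)$ if
$\nu(ds)=|s|^{1+\alpha}\rho(ds)$ satisfies
\begin{subequations}
\label{tail}
\begin{gather}
\sup_z|\nu|([z,z+1])<\infty,\label{taila}\\
(\phi*\nu)(z)\to\gamma\int\phi\qquad(|z|\to\infty)\label{tailb}
\end{gather}
\end{subequations}
for all continuous $\phi$ of compact support. This is so, for example, if
$\rho$ has a density asymptotic to $\gamma|s|^{-1-\alpha}$. Because of
(\ref{taila}), the limit (\ref{tailb}) extends to all continuous
$\phi=O(z^{-2})$.

Suppose that (\ref{taila}) holds with $\alpha=3$, and that $\phi$ is continuous
with $z^4\phi(z)\to c$ as $|z|\to\infty$. Then, whatever the total mass of
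$\rho$,
\begin{equation}
z^4(\phi*\rho)(z)=c\,\rho(\mathbb R)+(\phi*\nu)(z)+o(1)\qquad(z\to\infty).
\label{conv}
\end{equation}
Indeed, the region $|s|<z/2$ contributes $c\rho(\mathbb R)+o(1)$ to the left
side by dominated convergence, and $O(z^{-3})$ to $\phi*\nu$. In the remaining
region $z^4\rho(ds)=(z/s)^4\nu(ds)$, and the factor $(z/s)^4$ is bounded and
tends to one for bounded $z-s$. Taking $\phi=W_0$ shows that a tail
$(3,\gamma)$ implies $z^4W\to-1/\pi^2+\gamma G_0$.

The converse follows by the division argument of Tauberian theory
\cite{wiener}. Suppose that $z^4W$ has a limit. Let $\phi$ have a smooth
compactly supported Fourier transform $\hat\phi$, and define $\beta$ by
$\hat\beta=\hat\phi/G$, so that $\phi*\rho=\beta*W$. The function $\hat\beta$
is $C^2$ and is smooth on each side of the origin, where its third derivative
jumps by a fixed multiple of $\hat\phi(0)$. Thus $\lim z^4\beta(z)$ and
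$\int\beta$ are both fixed multiples of $\int\phi$. Equation (\ref{conv}),
applied to $\beta$ and the measure $W\,dz$, now gives
\[
z^4(\phi*\rho)(z)\to\gamma\int\phi
\]
with $\gamma$ independent of $\phi$. If $\rho\ge0$, one obtains (\ref{taila})
by choosing $\phi\ge0$ with $\phi\ge1$ on $[-1,1]$. Equation (\ref{conv}) with
$c=0$ then gives (\ref{tailb}) for the present class of $\phi$. This class
approximates every continuous function of compact support in the norm
$\sup(1+z^2)|\phi(z)|$, so that (\ref{tailb}) holds in general. One therefore
has the following result.

\smallskip\noindent
{\bf II.} {\it If $\rho$ is a probability measure, the cutoff (\ref{class})
gives a finite limit for planes if and only if $\rho$ has a tail $(3,\gamma)$.
In that case}
\begin{equation}
\overline{\cal E}\to-(1+\eta)\frac{\pi^2}{720a^3},\qquad
\eta=-\pi^2G_0\gamma .
\label{eta}
\end{equation}
{\it The same is true of signed measures which satisfy (\ref{taila}) with
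$\alpha=3$.}
\smallskip

In contrast with (\ref{hag}), a change of the energy need not be accompanied by
a divergence. The choice $f=e^{-x}$ and $\rho=2b^3ds/\pi(b^2+s^2)^2$ with $b>0$
gives the positive and decreasing cutoff
\begin{equation}
e^{-\eps\omega}\,(1+b\eps n\pi/a)\,e^{-b\eps n\pi/a},\qquad\eta=-2b^3 .
\label{example}
\end{equation}
The force vanishes for $b^3=1/2$ and is exactly reversed for $b=1$. Replacing
$g$ by $2-g$ changes the sign of $\eta$, so that every real value occurs.

One can now turn to general shapes. Let $\Omega$ be the bounded Lipschitz domain
which lies inside a fixed conducting enclosure and outside finitely many rigid
conductors. The bodies may be translated, provided that their distances from
each other and from the enclosure exceed $10\delta$, where $\delta>0$ is fixed
but arbitrary. A quantity will be called {\it constant} if it does not depend on
their positions.

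Let $\omega^2$ be the operator $\nabla\times\nabla\times$ on square integrable
electric fields with vanishing tangential component, or the Dirichlet operator
$-\nabla^2$ in the scalar case. The number of polarizations is $r=2$ or $r=1$
respectively. Denote the nonzero frequencies by $\omega_j$ and the normalized
modes by $u_j$.

Only two properties of $\omega$ are required. The first is Weyl's law
\cite{weyl}, according to which the number of $\omega_j\le\Lambda$ is
\begin{equation}
N(\Lambda)=\frac{r|\Omega|}{6\pi^2}\Lambda^3+o(\Lambda^3).
\label{weyl}
\end{equation}
In particular $N(\Lambda)\le C\Lambda^3$ for all $\Lambda>0$.

The second is the finite speed of light. A prescription which assigns a bounded
operator $A$ to each configuration will be called {\it local with range $h$} if
$Au$ vanishes at distances greater than $h$ from the support of $u$, and is
determined in a translation covariant way by $u$ and the part of $\Omega$ within
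that distance \cite{local}. The operator $\cos\omega t$ is local with range
$|t|$, and agrees with the free space operator on fields supported farther than
$|t|$ from the boundary \cite{speed}. Ranges add under multiplication.

If $A$ is of trace class and local with range $2\delta$, then $\Tr A$ is
constant. To see this, divide $\Omega$ into a layer of width $3\delta$ along each
conductor, the enclosure included, and a remainder. The trace over a layer
involves only the conductor to which it is attached. In the remainder the measure
$U\mapsto\Tr(1_UA1_U)$ has the same value on all translates of a small cube, in
all configurations. It is therefore a fixed multiple of the volume, and the
volume of the remainder is constant.

With $F(x)=|x|f(|x|)$, the regularized energy to be studied is
\begin{equation}
E_\eps=\frac12\sum_j\omega_jf(\eps\omega_j)\,\langle u_j,R_\eps u_j\rangle
=\frac1{2\eps}\Tr[F(\eps\omega)R_\eps],
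\label{energy}
\end{equation}
where the bounded operator $R_\eps$ need not commute with $\omega$. Following a
standard method of spectral theory \cite{cgt}, one separates $F$ into short and
long time parts. Write $F(x)=\int\tilde F(t)\cos xt\,dt$. Integration by parts
shows that $\tilde F^{(k)}(t)=O(|t|^{-2-k})$ and that
$t^2\tilde F(t)\to-1/\pi$. Choose a smooth even $\theta$ which vanishes near zero
and equals one for $|t|\ge1$, and a smooth even $\psi$ supported in $[-1,1]$ with
unit integral. For $T\ge1$ put
\[
v_T(y)=\int\left[\theta(t)\,T^2\tilde F(Tt)-c_T\psi(t)\right]\cos yt\,dt,
\]
with $c_T$ chosen so that $v_T(0)=0$. This condition removes the zero frequency
fields of the electromagnetic problem.

The bracket and its first four derivatives are integrable uniformly in $T$, so
that $|v_T(y)|\le C(1+|y|)^{-4}$. As $T\to\infty$, $v_T$ converges pointwise to
the function $v$ obtained by replacing $T^2\tilde F(Tt)$ by $-1/\pi t^2$, which
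does not depend on $f$. Finally,
\begin{equation}
F(x)=B_T(x)+T^{-1}v_T(Tx),
\label{split}
\end{equation}
where $B_T$ is a superposition of $\cos xt$ with $|t|\le T$. Thus
$B_T(\eps\omega)$ is local with range $\eps T$. It is of trace class, since
(\ref{weyl}) shows that $F(\eps\omega)$ is and gives the trace norm bound
\begin{equation}
\|F(\eps\omega)-B_T(\eps\omega)\|_1
\le\frac CT\sum_j(1+T\eps\omega_j)^{-4}\le\frac{C}{\eps^3T^4}.
\label{bound}
\end{equation}

Upon inserting (\ref{split}) with $T=\delta/\eps$ into (\ref{energy}) one obtains
\[
E_\eps=\frac1{2\eps}\Tr[B_T(\eps\omega)R_\eps]
+\frac1{2\delta}\sum_jv_T(\delta\omega_j)\langle u_j,R_\eps u_j\rangle .
\]
If $R_\eps$ is local with range $\delta$, the first term is constant. If
$\|R_\eps\|$ is bounded, the terms of the sum are dominated by the summable
sequence $C(1+\delta\omega_j)^{-4}$. This proves a general statement of cutoff
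independence.

\smallskip\noindent
{\bf III.} {\it Let $R_\eps$ be local with range $\delta$, be bounded uniformly
in $\eps$, and tend weakly to the identity. Then there are constants $C_\eps$
such that}
\begin{equation}
E_\eps=C_\eps+E_C+o(1),\qquad E_C=\frac1{2\delta}\sum_jv(\delta\omega_j),
\label{univ}
\end{equation}
{\it where $E_C$ depends on neither $f$ nor $R_\eps$.}
\smallskip

The case $R_\eps=1$, $f=e^{-x}$ identifies $E_C$ as the usual Casimir energy, up
to a constant which depends on $\delta$, $\theta$ and $\psi$. The result allows
point splitting in time or in any spatial direction, anisotropic smearing of
finite range, and removal of a boundary layer. These may be combined, and the
lengths involved may tend to zero at unrelated rates. The importance of locality
for the renormalized stress tensor was stressed long ago by Kay \cite{kay}.
Equation (\ref{univ}) shows that it also fixes the unsubtracted mode sum up to a
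constant, including the contribution from the immediate vicinity of the
conductors.

It remains to define and evaluate the cutoffs (\ref{class}) in $\Omega$. Each
line parallel to the $z$ axis meets $\Omega$ in open intervals, which will be
called chords. On a chord $0<z<\ell$ let $p=(-\partial_z^2)^{1/2}$, with
Dirichlet conditions for the scalar field and for $E_x,E_y$, and Neumann
conditions for $E_z$. Between planes the modes are eigenfunctions of $p$ with
eigenvalue $n\pi/a$. The extension of (\ref{class}) is accordingly
\begin{equation}
R_\eps=g(\eps p)=\int\rho(ds)\cos(\eps sp).
\label{Rg}
\end{equation}
By d'Alembert's formula $\cos(yp)u=\frac12[\tilde u(z+y)+\tilde u(z-y)]$. Here
$\tilde u$ is the extension of $u$ with period $2\ell$ and
$\tilde u(-z)=\sigma u(z)$, where $\sigma={\rm diag}(-1,-1,1)$ for the electric
field and $\sigma=-1$ for the scalar. Thus (\ref{Rg}) is an average over point
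splittings which are reflected at the conductors.

Let $\rho$ have the tail $(\alpha,\gamma)$ with $0<\alpha\le3$. Put
$\kappa(y)=|y|^{-1-\alpha}$ for $|y|>\delta$ and $\kappa(y)=0$ otherwise, and
write
\begin{equation}
R_\eps=L_\eps+\eps^{1+\alpha}K,\qquad
K=1_{\ell\ge\delta}\int\nu(ds)\,\kappa(\eps s)\cos(\eps sp).
\label{LK}
\end{equation}
The operator $L_\eps$ consists of all of $R_\eps$ on chords shorter than
$\delta$, and of the splittings $|\eps s|\le\delta$ on the others. It is local
with range $\delta$, is uniformly bounded, and tends strongly to the identity.
Hence (\ref{univ}) gives
\begin{equation}
E_\eps=C_\eps+E_C+\tfrac12\eps^\alpha\Tr(QK)+o(1),\qquad Q=F(\eps\omega).
\label{reduce}
\end{equation}

The essential step is to eliminate the unknown modes from the last trace. Let
$\omega_0$ be the frequency operator of free space and
$Q_0=1_\Omega F(\eps\omega_0)1_\Omega$. It will be shown that
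\begin{equation}
\eps^3\Tr[(Q-Q_0)K]\to0 .
\label{replace}
\end{equation}
The free operator, compressed to $\Omega$, also satisfies (\ref{bound}), with the
sum over $j$ replaced by $r|\Omega|\int d^3k/(2\pi)^3$.

One begins by comparing $Q$ and $Q_0$ in trace norm. Let $X$ project onto the
points farther than $2h$ from the boundary. Finite propagation speed and
(\ref{bound}) with $T=h/\eps$ give $\|X(Q-Q_0)X\|_1\le C\eps h^{-4}$. By Weyl's
law $\eps^3\Tr Q$ tends to $\eps^3\Tr Q_0=rW_0(0)|\Omega|$. It follows that
$\eps^3\Tr[(1-X)Q]$ tends to $\eps^3\Tr[(1-X)Q_0]$, which is $rW_0(0)$ times the
volume of the boundary layer. Since $Q$ is positive, the Schwarz inequality gives
\[
\|Q-XQX\|_1\le2\left(\Tr Q\;\Tr[(1-X)Q]\right)^{1/2},
\]
and likewise for $Q_0$. Letting first $\eps$ and then $h$ tend to zero, one finds
\begin{equation}
\eps^3\|Q-Q_0\|_1\to0 .
\label{norm}
\end{equation}

This does not yet prove (\ref{replace}), because $\|K\|$ can be of order
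$1/\eps$. Let $P_i$ project onto the slab $i\eps\le z<(i+1)\eps$, with
$\eps<\delta$, and write $K=\sum_dK_d$ with $K_d=\sum_iP_{i+d}KP_i$. On a given
chord, $\cos(yp)$ has norm at most one and connects $z$ with $z'$ only if
$y\in\pm z\pm z'+2\ell\mathbb Z$. For a given pair of slabs this confines $y$ to
intervals of length $2\eps$ placed along four arithmetic progressions of step
$2\ell\ge2\delta$. By (\ref{taila}) the corresponding intervals of $s=y/\eps$
have bounded $|\nu|$ measure, and the suprema of $\kappa$ on the intervals have a
bounded sum. Consequently
\[
\|K_d\|=\sup_i\|P_{i+d}KP_i\|\le C
\]
uniformly in $d$ and $\eps$.

For each $d$, (\ref{norm}) now shows that $\eps^3\Tr[(Q-Q_0)K_d]\to0$. If
$|d|\ge2$ and $T=|d|-1$, neither $B_T(\eps\omega)$ nor $B_T(\eps\omega_0)$
connects the slabs $i$ and $i+d$. Their traces against $K_d$ therefore vanish,
and (\ref{bound}) gives
\[
\eps^3\left|\Tr[(Q-Q_0)K_d]\right|\le C(|d|-1)^{-4}.
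\]
Dominated convergence in the sum over $d$ proves (\ref{replace}).

The trace of $Q_0K$ can be evaluated with plane waves. The polarization sum is
$r$ for a splitting with an even number of reflections. For an odd number it is
$-1$ in the scalar case and $-2q^2/({\bf k}^2+q^2)$ in the electromagnetic case.
Accordingly let $V=-W_0$ and $V=-2W_1$ in these two cases, where $W_1$ is the
transform of
\begin{equation}
G_1(q)=\frac{q^2}{2\pi}\int_{|q|}^\infty f(x)\,dx .
\label{G1}
\end{equation}
By (\ref{parts}), $V=O(z^{-4})$. Since $\nu$ and $\kappa$ are even, d'Alembert's
formula yields
\begin{align}
\eps^3\Tr(Q_0K)=\int d^2x\sum_{\ell\ge\delta}\int_0^\ell dz
\sum_{m\in\mathbb Z}\int\nu(ds)\,\kappa(\eps s)
\Big[\,&\chi(z+\eps s-2m\ell)\,rW_0\Big(s-\frac{2m\ell}{\eps}\Big)\nonumber\\
+\,&\chi(2m\ell-z-\eps s)\,V\Big(s-\frac{2m\ell-2z}{\eps}\Big)\Big].
\label{images}
\end{align}
Here the first sum runs over the chords with transverse position ${\bf x}$, and
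$\chi$ is the indicator function of $(0,\ell)$.

Each factor $\chi$ requires $|\eps s-2m\ell|<2\ell$. By (\ref{taila}) the
integral over $s$ is therefore bounded by $C(1+|m|)^{-1-\alpha}$, uniformly in
$\eps$ and in the point of $\Omega$, and the limit may be taken term by term. The
functions $W_0$ and $V$ concentrate $\eps s$ at $2m\ell$ and at $2m\ell-2z$, where
the respective factors $\chi$ equal one. By (\ref{tailb}), and because $\kappa$
vanishes near zero, the integral over $s$ tends for almost every $z$ to
\[
\gamma\,rG_0\,\kappa(2m\ell)+\gamma\,\kappa(2m\ell-2z)\int V .
\]
The sum over $m$ and the integral over $z$ now give
\begin{equation}
\eps^3\Tr(Q_0K)\to\gamma\,rG_0\,2^{-\alpha}\zeta(1+\alpha)\,J_\alpha
+\frac{\gamma J_0}{\alpha\delta^\alpha}\int V,\qquad
J_\alpha=\int d^2x\sum_{\ell\ge\delta}\ell^{-\alpha}.
\label{J}
\end{equation}

The quantity $J_0$ is constant. To verify this one counts the chords by their
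lower ends. A surface point is the lower end of a chord with $\ell\ge\delta$
precisely when the open segment of length $\delta$ above it lies in $\Omega$, and
this does not involve the other conductors. Similarly, a chord shorter than
$\delta$ has both ends on one conductor, so that reducing $\delta$ changes
$J_\alpha$ only by a constant. Upon combining (\ref{reduce}), (\ref{replace}) and
(\ref{J}) one arrives at the principal result.

\smallskip\noindent
{\bf IV.} {\it If $\rho$ has the tail $(\alpha,\gamma)$ with $0<\alpha\le3$, then
for rigid Lipschitz conductors of any shape there are constants $C_\eps$ such that
the cutoff (\ref{Rg}) gives}
\begin{equation}
E_\eps=C_\eps+E_C+\eps^{\alpha-3}
\left[\frac{r\,\zeta(1+\alpha)}{2^{1+\alpha}}\,\gamma G_0\,J_\alpha+o(1)\right].
\label{general}
\end{equation}
{\it In particular, for $\alpha=3$,}
\begin{equation}
E_\eps-C_\eps\to E_C+\eta E_{PF},\qquad
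E_{PF}=-\frac{r\pi^2}{1440}\int d^2x\sum_{\ell\ge\delta}\frac1{\ell^3},
\label{pf}
\end{equation}
{\it with $\eta$ given by (\ref{eta}). In view of\/ {\rm II}, Eq.~(\ref{pf}) holds
for every probability measure $\rho$ which gives a finite limit for planes.}
\smallskip

This is Eq.~(\ref{main}), since $E_{PF}$ assigns to each column the energy of two
planes a distance $\ell$ apart. As an illustration, take a sphere of radius $R$
in a rectangular box, with gaps $a$ and $a'$ to the floor and the ceiling. The
chords below the sphere have $\ell=a+R-(R^2-{\bf x}^2)^{1/2}$, and those which
miss it contribute a constant. The cutoff (\ref{example}) thus adds to the
electromagnetic energy exactly
\[
\frac{b^3\pi^3R^2}{360}\left[\frac1{a^2(a+R)}+\frac1{a'^2(a'+R)}\right].
\]

Hagen's cutoff with $\lambda<0$ corresponds to the Cauchy distribution
$\rho=|\lambda|\,ds/\pi(\lambda^2+s^2)$, with $\alpha=1$, $\gamma=-\lambda/\pi$
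and $G_0=1/\pi$. For $r=2$ Eq.~(\ref{general}) gives the divergence
$-\lambda J_1/12\eps^2$, which extends the first term of (\ref{hag}) to all shapes
\cite{unbounded}.

These effects do not require a preferred axis. All the bounds above are uniform
in the direction chosen for $z$. One may therefore average (\ref{Rg}) over
directions, and (\ref{general}) remains valid with $J_\alpha$ replaced by its
average. The substitutions $d^2x=\cos\vartheta\,dA$ and
$d\hat z=\cos\vartheta'\,dA'/\ell^2$ put that average in the form
\[
\frac1{4\pi}\iint\frac{\cos\vartheta\,\cos\vartheta'}{\ell^{2+\alpha}}\,dA\,dA' .
\]
The integral runs over ordered pairs of mutually visible surface points at distance
$\ell\ge\delta$, and $\vartheta,\vartheta'$ are the angles between the chord and the
normals. Rotational invariance thus fails to restore a unique force. Lorentz
invariance along the planes fails as well, for the reason given in \cite{hagen}:
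$n\pi/a$ is the invariant mass of a mode in $2+1$ dimensions, so that every $g$ is a
scalar.

A condition which does select the standard result is supplied by the stress tensor.
Cutoffs are known to be capable of spoiling the balance between pressure and energy
\cite{hagen,balance}. Between planes the normal electromagnetic stress is
\[
\langle T^{zz}\rangle=\frac1a{\sum_{n\ge0}}'\int\frac{d^2k}{(2\pi)^2}\,
\frac{(n\pi/a)^2}{\omega}\,f(\eps\omega)\,g(\eps n\pi/a).
\]
Thus $a\langle T^{zz}\rangle$ has the form (\ref{sum}) with $H=G_1g$. Equations
(\ref{parts}) and (\ref{G1}) give $z^4W_1\to-3/\pi^2$ and $\int W_1=G_1(0)=0$. For a
tail $(3,\gamma)$ it follows from (\ref{conv}) and I that the subtracted stress tends
to the value $-\pi^2/240a^4$ of Brown and Maclay \cite{bm}, whatever $\gamma$ may be.
The pressure derived from (\ref{eta}) is $1+\eta$ times this, so that the two agree
only for $\gamma=0$. Together with II and IV this gives the final result.

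\smallskip\noindent
{\bf V.} {\it For a probability measure $\rho$ the following are equivalent.
(a)~The energy of two planes has a finite limit whose negative gradient equals the
limit of the subtracted normal stress.
(b)~$\rho([s,s+1])=o(s^{-4})$ as $s\to\infty$.
(c)~The cutoff gives Casimir's value for planes and, up to a constant, the energy
$E_C$ for every system of rigid Lipschitz conductors in an enclosure.}
\smallskip

To summarize, no bounded local modification of a smooth frequency cutoff can change
the work needed to displace rigid ideal conductors. An average over normal point
splittings can change it, because a slowly decaying distribution contains splittings
which cross the gap and return. Whenever the effect of such an average is finite for
planes, it is a multiple of the proximity force energy for all shapes. The multiple is
fixed by the planes alone, and it vanishes as soon as the pressure on them is required
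to agree with the gradient of their energy.

\begin{thebibliography}{99}
\bibitem{units} Throughout, $\hbar=c=1$. The letter $C$ without a subscript denotes a
bound independent of $\eps$ whose value may change from line to line. Forces are
understood as gradients of the limiting energy.
\bibitem{local} Precisely, let $U$ be an open set containing all points at distance at
most $h$ from the support of $u$. If a translation $\tau$ maps $\Omega\cap U$ onto
$\Omega'\cap\tau U$, it is required that $A^{\Omega'}\tau u=\tau A^\Omega u$.
\bibitem{speed} The field $(\cos\omega t)u$ solves the wave equation, or the two curl
equations of Maxwell, with initial value $u$ and vanishing initial velocity or magnetic
field. Multiplication by a Lipschitz function preserves the boundary conditions, so that
the usual local energy inequality holds and confines the solution to within $|t|$ of the
support of $u$. It is then also a solution in any domain which coincides with $\Omega$
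near that region, and uniqueness gives the assertion.
\bibitem{unbounded} For $0<\lambda<1$ the operator $e^{\lambda\eps p}$ is unbounded.
That case is covered by I, but no claim is made for it in other geometries.
\end{thebibliography}

\end{document}
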